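\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\bf M}}
\newcommand{\D}{{\bf D}}
\newcommand{\A}{{\bf A}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Monotonicity or universality]{Principal eigenvalues of time-periodic parabolic systems with general mutation: monotonicity or universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal eigenvalue of a cooperative time-periodic parabolic system as a function of the frequency and the diffusion rate, with no symmetry assumption on the mutation matrix. We first prove that it is non-decreasing in the frequency for all birth-death rates if and only if the mutation matrix satisfies detailed balance with constant weights. This answers a question of S.~Liu. We then show that, for a pointwise irreducible mutation matrix, the only alternative to monotonicity is universality: by a choice of birth-death rates and of units, the principal eigenvalue approximates any smooth function of the two parameters on any compact set. For every such matrix that is time-independent and lacks detailed balance, every relatively compact smooth region of the parameter quadrant is the persistence region of some environment, up to units and an arbitrarily small deformation.
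\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Omega\subset\R^N$ be a bounded smooth domain with outward normal $\nu$, and let $n\ge2$. We study the eigenvalue problem
\begin{equation}\label{EP}
\begin{cases}
\omega\partial_t\bm\varphi-\rho\D\Delta\bm\varphi-\big(\M(x,t)+\diag c(x,t)\big)\bm\varphi=\lambda\bm\varphi&\text{in }\Omega\times\R,\\
\partial_\nu\bm\varphi=0&\text{on }\partial\Omega\times\R,\\
\bm\varphi(x,t+1)=\bm\varphi(x,t)&\text{in }\Omega\times\R.
\end{cases}
\end{equation}
The frequency $\omega$ and the diffusion rate $\rho$ range over $\R_+=(0,\infty)$, and $\D=\diag(d_1,\dots,d_n)$ has constant positive diagonal. The mutation matrix $\M=(m_{ij})$ and the birth-death rates $c=(c_1,\dots,c_n)$ are smooth on $\overline\Omega\times\R$ and $1$-periodic in $t$. We assume that $m_{ij}\ge0$ for $i\ne j$, and that $\M$ is fully coupled: the graph with an edge $j\to i$ whenever $m_{ij}\not\equiv0$ is strongly connected. Since the diagonal of $\M$ can be absorbed in $c$, we let its rows sum to zero.

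Problem \eqref{EP} has a unique eigenvalue with a positive eigenfunction, and this eigenvalue is algebraically simple \cite{BH}. We denote it by $\lambda_c(\omega,\rho)$. Our aim is to determine, for given $\Omega$, $\D$ and $\M$, how this \emph{principal eigenvalue} can depend on $(\omega,\rho)$.

\subsection{Background and motivations}
Problem \eqref{EP} governs the growth of a rare population made of $n$ phenotypes that move, reproduce and mutate in a periodic environment. The population grows exactly when the parameters lie in the persistence region
$$\mathbb E_c=\{(\omega,\rho)\in\R_+^2:\ \lambda_c(\omega,\rho)<0\}.$$

For a single equation, Liu, Lou, Peng and Zhou \cite{LLPZ} proved that the principal eigenvalue is non-decreasing in $\omega$, settling a question from \cite{HMP}. Liu and Lou \cite{LL} then classified its level sets. For symmetric patch models, monotonicity is due to Liu, Lou and Song \cite{LLS}, and it underlies Katriel's analysis of dispersal-induced growth \cite{Katriel}. The starting point of the present paper is the following result for systems.

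\begin{theorem}[\cite{Liu}]\label{T:Liu}
If $\M$ is symmetric, then $\lambda_c(\omega,\rho)$ is non-decreasing in $\omega$ for every $c$ and $\rho$.
\end{theorem}

From this and an asymptotic analysis, Liu \cite{Liu} obtained a list of five topological types for the level sets and for $\mathbb E_c$. The monotonicity question for non-symmetric mutation, and the general case as a whole, were left open there.

Without symmetry, the closest results concern patch models, that is, ordinary differential systems. Bena\"im, Lobry, Sari and Strickler \cite{BLSS} found that the growth region need not be described by a single critical period. Monmarch\'e, Schreiber and Strickler \cite{MSS} derived expansions for slow and fast switching and used them to exhibit non-monotone examples. Thus some hypothesis is needed in Theorem \ref{T:Liu}. We determine exactly which one, and we show that when it fails the level sets obey, in general, no topological restriction.

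\subsection{Main results I: monotonicity}
We say that $\M$ satisfies \emph{detailed balance} if there are \emph{constants} $\pi_i>0$ such that
\begin{equation}\label{DB}
\pi_im_{ij}=\pi_jm_{ji}\quad\text{on }\overline\Omega\times\R,\qquad 1\le i,j\le n.
\end{equation}
In that case conjugation by $\diag(\sqrt{\pi_i})$ makes the coupling in \eqref{EP} symmetric.

\begin{theorem}\label{T:mono}
The following statements are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\M$ satisfies detailed balance.
\item[{\rm(ii)}] For every $c$ and $\rho$, the function $\lambda_c(\cdot,\rho)$ is non-decreasing on $\R_+$.
\item[{\rm(iii)}] There are $\rho,\omega_0>0$ such that $\lambda_c(\cdot,\rho)$ is non-decreasing on $(0,\omega_0)$ for every $c$.
\end{itemize}
\end{theorem}

For a general $\M$, the failure of monotonicity is controlled, independently of $c$, by the failure of detailed balance.

\begin{theorem}\label{T:ineq}
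For any smooth, positive, $1$-periodic functions $\pi_i(x,t)$ and any $c$,
$$
\omega\partial_\omega\lambda_c\ge-\max_{i,x,t}\Bigg[\frac\omega2\partial_t\log\pi_i+\frac{\rho d_i}8|\nabla\log\pi_i|^2+\sum_{j\ne i}\frac{(\sqrt{\pi_im_{ij}}-\sqrt{\pi_jm_{ji}})^2}{4\sqrt{\pi_i\pi_j}}\Bigg].
$$
\end{theorem}

\subsection{Main results II: universality and level sets}
Kolmogorov's condition at a point $(x,t)$ requires that
$$\prod_{j=1}^lm_{i_ji_{j-1}}(x,t)=\prod_{j=1}^lm_{i_{j-1}i_j}(x,t)$$
for every cycle $i_0,i_1,\dots,i_l=i_0$. If $\M$ is irreducible and satisfies this condition at every point, then \eqref{DB} holds with unique positive \emph{local weights} $\pi_i(x,t)$ normalized by $\pi_1=1$; see \cite[Section 1.5]{Kelly}. These weights are smooth, since locally they are products of ratios of positive entries of $\M$. We distinguish three types of mutation matrices.
\begin{itemize}
\item[(I)] Kolmogorov's condition fails at some point.
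\item[(II)] $\M$ is irreducible and satisfies Kolmogorov's condition at every point, and some local weight depends on $x$.
\item[(III)] $\M$ is irreducible and satisfies Kolmogorov's condition at every point, no local weight depends on $x$, and some local weight depends on $t$.
\end{itemize}
Every pointwise irreducible matrix without detailed balance is of one of these types. Our main result is that all three are universal.

\begin{theorem}\label{T:univ}
Let $\M$ be of type {\rm(I)}, {\rm(II)} or {\rm(III)}. Let $F\in C^\infty(\R_+^2)$ be bounded above, let $K\subset\R_+^2$ be compact, and let $k\in\mathbb N$, $\ep>0$. Then there exist smooth periodic rates $c$ and constants $\alpha,\beta,\gamma>0$ such that $\tilde\lambda(\omega,\rho):=\gamma\lambda_c(\alpha\omega,\beta\rho)$ satisfies
\begin{equation}\label{approx}
\|\tilde\lambda-F\|_{C^k(K)}<\ep.
\end{equation}
For types {\rm(I)} and {\rm(II)} one can require in addition that
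\begin{equation}\label{global}
\tilde\lambda>F-\ep\quad\text{on all of }\R_+^2.
\end{equation}
For type {\rm(I)} one can moreover take $\alpha=\beta=1/\gamma$, so that $\tilde\lambda$ is the principal eigenvalue of \eqref{EP} with $\M$ and $c$ replaced by $\gamma\M$ and $\gamma c$.
\end{theorem}

The constants $\alpha,\beta,\gamma$ only fix the units on the three axes, and Theorem \ref{T:ineq} shows that some rescaling is unavoidable. Applied with the local weights, that theorem gives a bound for $\gamma\M$ which is independent of $\gamma$. Hence the last assertion of Theorem \ref{T:univ} is false for types (II) and (III).

A change of units does not affect the topology of level sets, and we obtain the following counterpart of the classification in \cite{Liu}.

\begin{corollary}\label{C:level}
Let $\cO$ be an open set with smooth boundary and compact closure in $\R_+^2$. If $\M$ is of type {\rm(I)} or {\rm(II)}, there exist $c$, $\alpha$, $\beta$ and a diffeomorphism $\Psi$ of $\R_+^2$, as close to the identity in $C^k$ as we wish, such that
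$$
\{(\omega,\rho):\lambda_c(\alpha\omega,\beta\rho)<0\}=\Psi(\cO),\qquad
\{(\omega,\rho):\lambda_c(\alpha\omega,\beta\rho)=0\}=\Psi(\partial\cO).
$$
For type {\rm(III)}, the same identities hold inside any prescribed compact neighborhood of $\overline\cO$.
\end{corollary}

In particular, $\mathbb E_c$ can have any finite number of components and holes, nested in any order. For a constant matrix the alternative is especially simple: either $\M$ is diagonally similar to a symmetric matrix, or every such region occurs. Two phenotypes already suffice, provided that $m_{12},m_{21}>0$ and $m_{12}/m_{21}$ depends on $x$.

When $\M$ and $c$ are independent of $x$, the eigenvalue is that of a patch model and depends on $\omega$ only. Universality persists in this smaller class.

\begin{theorem}\label{T:patch}
Let $\M=\M(t)$ be of type {\rm(I)}. Let $F\in C^\infty(\R_+)$ be bounded above, let $K\subset\R_+$ be compact, and let $k\in\mathbb N$, $\ep>0$. There exist $\kappa>0$ and smooth periodic rates $c=c(t)$ such that the principal eigenvalue $\lambda(\omega)$ of $\omega\frac{d}{dt}-\kappa\M-\diag c$ satisfies $\|\lambda-F\|_{C^k(K)}<\ep$ and $\lambda>F-\ep$ on $\R_+$.
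\end{theorem}

We do not prove \eqref{global} for type (III). Matrices that are reducible somewhere and satisfy Kolmogorov's condition everywhere are covered by Theorem \ref{T:mono}, but not by Theorem \ref{T:univ}. The rates that we construct are large and rapidly varying.

The proof of Theorem \ref{T:univ} has two parts. First, oscillating death rates and brief mutation events multiply the population by an essentially arbitrary function of the parameters, up to a small constant factor. Second, a violation of detailed balance provides an amplifier whose gain is independent of the parameters, and this compensates for the loss.

The amplifier is a product of Perron projections. Such products appear in the slow-switching expansion of \cite{MSS}, and the gain is a geometric phase of the kind known for stochastic pumps \cite{SN}. Suppressing mutation by strong mortality is an analogue of the Zeno effect \cite{MS}. The proof of Theorem \ref{T:ineq} extends the logarithmic identity of \cite[Lemma 4.1]{Liu}.

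\subsection{Organization of the paper}
Section \ref{S2} collects facts about monodromy operators. Theorems \ref{T:mono} and \ref{T:ineq} are proved in section \ref{S3}. Section \ref{S4} constructs the elementary operations, which are assembled in section \ref{S5} to prove Theorems \ref{T:univ} and \ref{T:patch}. Section \ref{S6} treats the level sets.

\section{\bf Preliminaries}\label{S2}

Set $T=1/\omega$ and $s=\rho/\omega$. We use $(\omega,\rho)$ and $(T,s)$ interchangeably as coordinates on $\R_+^2$. Given a bounded matrix function $\A$ with nonnegative off-diagonal entries, consider
\begin{equation}\label{evol}
\partial_tu=s\D\Delta u+T\A(x,t)u,\qquad\partial_\nu u=0.
\end{equation}
If $\A=\M+\diag c$ and $P$ is the solution operator over one period, then $\lambda_c=-\omega\log r(P)$, where $r$ denotes the spectral radius.

By a \emph{family} we mean a holomorphic map from $\mathbb C_+^2=\{\operatorname{Re}T>0,\ \operatorname{Re}s>0\}$ into the bounded operators on $L^2$. The solution operator of \eqref{evol} over a time $t$ is a family. The energy estimate bounds its norm by $e^{|T|t\sup|\A|}$, and the same bound remains valid after any nonnegative diagonal matrix is subtracted from $\A$. For real $(T,s)$ we write $\|\cdot\|_\infty$ for the operator norm on $L^\infty$, with the maximum norm on $\R^n$.

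A sequence of families is said to converge \emph{strongly}, or \emph{in norm}, if it is locally uniformly bounded on $\mathbb C_+^2$ and converges in that sense at each point of $\R_+^2$. By Vitali's theorem, applied in each variable, the convergence is then locally uniform on $\mathbb C_+^2$. In particular, an iterated norm limit is the norm limit of a diagonal sequence. Products of strongly convergent sequences converge strongly. They converge in norm if the rightmost factor converges in norm to a compact family.

Call a family $P$ \emph{regular} if, at each point of $\R_+^2$, $r(P)>0$ is an algebraically simple eigenvalue and the rest of the spectrum lies in a smaller disc. By the Krein--Rutman theorem, this holds if $P$ maps $L^2(\Omega)$ compactly into $C(\overline\Omega)$ and sends nonzero nonnegative functions to strictly positive ones. We identify such a scalar operator with $P\oplus0$, acting on the first phenotype.

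\begin{lemma}\label{L:spec}
Let $P_j\to P$ in norm, where $P$ is regular and the $P_j$ are real on $\R_+^2$. Then $\log r(P_j)\to\log r(P)$ in $C^k(K)$ for every $k$ and every compact $K\subset\R_+^2$.
\end{lemma}

\begin{proof}
Fix a real point and a small circle around $r(P)$. By analytic perturbation theory \cite[Chapters IV and VII]{Kato}, on a complex neighborhood of the point and for large $j$, the operator $P_j$ has exactly one eigenvalue inside the circle. This eigenvalue is holomorphic in $(T,s)$, converges uniformly, and equals $r(P_j)$ at real points. Cauchy's estimates give the claim.
\end{proof}

We shall use discontinuous coefficients and smooth them at the end. If $\A_j\to\A$ boundedly and almost everywhere, the solution operators over $[0,\sigma]$ converge in norm. This follows from Duhamel's formula, because the solutions of \eqref{evol} with $\|u(0)\|_{L^2}\le1$ form a relatively compact subset of $L^2(\Omega\times(0,\sigma))^n$.

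We shall also remove phenotypes temporarily. A \emph{schedule} consists of a matrix function $\A$ as above, a partition of $[0,\sigma]$ into finitely many intervals, called \emph{stages}, and a nonempty \emph{live set} $I\subset\{1,\dots,n\}$ for each stage. Let $E_I$ be the coordinate projection onto $I$. Define $P^\infty$ by applying $E_I$ at the start of each stage and then solving \eqref{evol} with the $I\times I$ block of $\A$. Let $P^L$ be the solution operator over $[0,\sigma]$ of the full system with matrix $\A-L({\rm Id}-E_I)$ on each stage.

\begin{lemma}\label{L:zeno}
For every schedule, $P^L\to P^\infty$ in norm as $L\to\infty$. Suppose in addition that the solution operators of the live blocks, over all subintervals of the stages, are bounded on $L^\infty$ uniformly in $(T,s)\in\R_+^2$, and that each phenotype is absent from some live set. Then for every $\ep>0$ and all large $L$,
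\begin{equation}\label{zeno}
\|P^L\|_\infty\le\max\big\{1,\ \|P^\infty\|_\infty+\tfrac12e^{\ep T}\big\}\quad\text{on }\R_+^2.
\end{equation}
\end{lemma}

\begin{proof}
We work either in $L^2$ with $(T,s)$ fixed, or in $L^\infty$ under the additional hypothesis. In the second case the constants $C$ are independent of $(T,s)$.

Consider one stage, starting at time $0$, and split $u=(v,w)$ into its live and removed parts, with $\|u(0)\|\le1$. Let $U$ be the solution operator of the live block. For large $L$, Duhamel's formula gives
\begin{align*}
\|w(t)\|&\le e^{-LTt/2}+CT\int_0^te^{-LT(t-t')/2}\|v(t')\|\,dt',\\
\|v(t)-U(t,0)v(0)\|&\le CT\int_0^t\|w\|\le\frac CL\Big(1+T\int_0^t\|v\|\Big).
\end{align*}
Hence $\|v(t)\|\le Ce^{CT/L}$ by Gronwall's inequality. We insert this in both estimates and multiply over the stages. With $\delta$ the shortest stage length,
$$
\|P^L-P^\infty\|\le Ce^{CT/L}\Big(\frac{1+T}L+e^{-\delta LT/2}\Big).
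$$
This proves the convergence.

For \eqref{zeno}, fix $\Lambda>0$ with $Ce^{-\delta\Lambda/2}\le1/4$. If $LT\ge\Lambda$ and $L$ is large, the last bound is at most $e^{\ep T}/2$. If $LT\le\Lambda$, compare with the system in which $\A=0$. Its solution operators are contractions, and the one over $[0,\sigma]$ has norm at most $e^{-\delta LT}$. Therefore $\|P^L\|_\infty\le e^{-\delta LT}+e^{CT}-1$. This is at most $1$ for large $L$, since $1-e^{-\delta LT}\ge LT(1-e^{-\delta\Lambda})/\Lambda$.
\end{proof}

Both lemmas hold, with the same proofs, for ordinary differential systems.

\section{\bf Monotonicity of the principal eigenvalue}\label{S3}

Let $\bm\varphi$ and $\bm\psi$ be positive eigenfunctions of \eqref{EP} and of its adjoint
$$-\omega\partial_t\bm\psi-\rho\D\Delta\bm\psi-(\M^{\rm T}+\diag c)\bm\psi=\lambda_c\bm\psi,\qquad\partial_\nu\bm\psi=0.$$
Write $\iint$ for the integral over $\Omega\times(0,1)$. Differentiation of the simple eigenvalue gives
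\begin{equation}\label{deriv}
\partial_\omega\lambda_c=\iint\bm\psi\cdot\partial_t\bm\varphi\Big/\iint\bm\psi\cdot\bm\varphi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:ineq}]
Put $\mu_i=\varphi_i\psi_i$, $g_i=\frac12\log\pi_i$ and $b_i=\frac12\log(\pi_i\varphi_i/\psi_i)$, and normalize $\sum_i\iint\mu_i=1$. The two eigenvalue equations yield
$$
\omega\partial_t\mu_i=2\rho d_i\nabla\cdot\big(\mu_i\nabla(b_i-g_i)\big)+\sum_{j\ne i}(m_{ij}\psi_i\varphi_j-m_{ji}\psi_j\varphi_i),
$$
with zero flux on $\partial\Omega$. By \eqref{deriv}, $\sum_i\iint\mu_i\partial_t(b_i-g_i)=\partial_\omega\lambda_c$. Multiply the equation by $b_i$, sum and integrate. With $\tilde m_{ij}=m_{ij}\sqrt{\pi_i/\pi_j}$ we obtain
\begin{align*}
\omega\partial_\omega\lambda_c={}&\sum_i\iint\mu_i\big[-\omega\partial_tg_i+2\rho d_i(|\nabla b_i|^2-\nabla g_i\cdot\nabla b_i)\big]\\
&+\sum_{i<j}\iint\sqrt{\mu_i\mu_j}\,(b_j-b_i)\big(\tilde m_{ij}e^{b_j-b_i}-\tilde m_{ji}e^{b_i-b_j}\big).
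\end{align*}
For $p,q\ge0$ and $y\in\R$ we have $y(pe^y-qe^{-y})\ge-\frac12(\sqrt p-\sqrt q)^2$. Indeed, when the left side is negative it is at least
$$(pe^y-qe^{-y})\sinh y=\tfrac12(pe^{2y}+qe^{-2y}-p-q)\ge\sqrt{pq}-\tfrac12(p+q).$$
It remains to use $\sqrt{\mu_i\mu_j}\le(\mu_i+\mu_j)/2$ and $|\nabla b_i|^2-\nabla g_i\cdot\nabla b_i\ge-|\nabla g_i|^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mono}]
Theorem \ref{T:ineq} shows that (i) implies (ii), and (ii) implies (iii). Assume (iii), and write $\cL(t)=\rho\D\Delta+\M(\cdot,t)$ with Neumann conditions. For $c=0$ we have $\lambda_0=0$ and $\bm\varphi=\one=(1,\dots,1)$.

\smallskip
{\it Step 1. The adjoint eigenfunction for $c=0$ is independent of time.} Denote it by $\bm\psi_\omega$, with $\iint\bm\psi_\omega\cdot\one=1$. Let $\omega<\omega'<\omega_0$. For each smooth periodic $h$, the function $\lambda_{\eta h}(\omega',\rho)-\lambda_{\eta h}(\omega,\rho)$ of $\eta\in\R$ is nonnegative and vanishes at $\eta=0$. Its derivative there, $\iint h\cdot(\bm\psi_\omega-\bm\psi_{\omega'})$, is therefore zero. So $\bm\psi_\omega=\bm\psi_{\omega'}$, and subtraction of their equations shows that both equal a positive function $\pi(x)$. It satisfies $\partial_\nu\pi=0$ and $\rho\D\Delta\pi+\M^{\rm T}\pi=0$ for every $t$.

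Let $\cL^*$ be the adjoint of $\cL$ for $\langle u,v\rangle=\sum_i\int_\Omega\pi_iu_iv_i$. Set $\cS=-(\cL+\cL^*)/2$ and $\cR=(\cL-\cL^*)/2$. Using the equation for $\pi$, we find
\begin{align}
\langle\cS v,v\rangle&=\rho\sum_id_i\int_\Omega\pi_i|\nabla v_i|^2+\frac12\sum_{i\ne j}\int_\Omega\pi_im_{ij}(v_i-v_j)^2,\notag\\
(\cR v)_i&=-\rho d_i\nabla\log\pi_i\cdot\nabla v_i+\sum_{j\ne i}\frac{\pi_im_{ij}-\pi_jm_{ji}}{2\pi_i}(v_j-v_i).\label{skew}
\end{align}
Thus $\cS(t)$ is self-adjoint and nonnegative, with compact resolvent. Its kernel consists of the constant vectors with $v_i=v_j$ whenever $m_{ij}(\cdot,t)\not\equiv0$, and it is annihilated by $\cL$ and $\cL^*$.

This kernel is locally constant outside the boundaries of the finitely many open sets $\{t:m_{ij}(\cdot,t)\not\equiv0\}$, hence on a dense open set of times. Fix an open interval $J\subset(0,1)$ on which it is constant, and let $X$ be its orthogonal complement. The inverse $\cS^{-1}$ on $X$ depends smoothly on $t\in J$.

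\smallskip
{\it Step 2. The second variation.} Let $z(x,t)$ be smooth, satisfy the Neumann condition, take values in $X$, and have compact time support in $J$. Define
$$v=-\tfrac12\cS^{-1}(\omega\partial_tz+\cL^*z),\qquad w=z-v,$$
and extend these functions periodically. They are smooth, and by the definition of $v$,
$$h:=\omega\partial_tv-\cL v=-\omega\partial_tw-\cL^*w.$$
Since $\int_0^1\langle h,\one\rangle\,dt=0$, we have $\lambda_{\eta h}=O(\eta^2)$. With suitable normalizations, the eigenfunctions for $c=\eta h$ are therefore
$$\varphi_i=1+\eta v_i+O(\eta^2),\qquad\psi_i=\pi_i(1+\eta w_i)+O(\eta^2).$$
As $\iint\pi\cdot\partial_t\bm\varphi=0$, formula \eqref{deriv} gives $\partial_\omega\lambda_{\eta h}=\eta^2\int_0^1\langle w,\partial_tv\rangle\,dt+O(\eta^3)$. For $\omega<\omega_0$ it follows that
$$
0\le2\int_0^1\langle w,\partial_tv\rangle=-2\int_J\langle\partial_tz,v\rangle
=\omega\int_J\langle\partial_tz,\cS^{-1}\partial_tz\rangle-\int_J\langle\partial_tz,\cS^{-1}\cR z\rangle.
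$$
Letting $\omega\to0$, we get $\int_J\langle\partial_tz,\cS^{-1}\cR z\rangle\le0$ for every such $z$.

\smallskip
{\it Step 3. We show that $\cR=0$.} Take $z=\chi(t)(f\cos\xi t+g\sin\xi t)$, where $\chi\in C_c^\infty(J)$ and $f,g\in X$ are smooth and satisfy the Neumann condition. Divide the last inequality by $|\xi|$ and let $\xi\to\pm\infty$. Since $\chi$ is arbitrary,
$$\langle g,\cS^{-1}\cR f\rangle=\langle f,\cS^{-1}\cR g\rangle\quad\text{for each }t\in J.$$
Fix $t$, and let $f,g$ be eigenfunctions of $\cS(t)$ with eigenvalues $a,b>0$. As $\cR$ is skew, the identity reads $(a^{-1}+b^{-1})\langle g,\cR f\rangle=0$. Also $\cR$ annihilates $\ker\cS$. Thus $\cR$ annihilates every eigenfunction of $\cS$, and by skew-symmetry $\cR(t)=0$.

Testing \eqref{skew} with constant vectors gives $\pi_im_{ij}=\pi_jm_{ji}$, and general test functions then give $\nabla\pi_i=0$. So \eqref{DB} holds on a dense set of times, and by continuity at all times.
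\end{proof}

\section{\bf Death rates and transfers between phenotypes}\label{S4}

From now on we assume $d_1=1$, which amounts to rescaling $\rho$. Let $H_t=e^{ts\Delta}$ be the Neumann heat semigroup, and let $\Pi=\lim_{t\to\infty}H_t$ be the averaging operator on $\Omega$.

\subsection{Multipliers produced by death rates}
Let $\cW_\delta$ be the strong closure of the set of solution operators, over $[0,\delta]$, of the scalar equations
\begin{equation}\label{scalar}
\partial_tu=s\Delta u-Tb(x,t)u,\qquad\partial_\nu u=0,
\end{equation}
with smooth $b\ge0$. These are families of contractions, for which strong convergence is metrizable. Bounded measurable $b\ge0$ give the same closure, so $\cW_\delta\cW_{\delta'}\subset\cW_{\delta+\delta'}$.

A family of multiplication operators $\theta(x,T,s)$ with $|\theta|\le1$ is called \emph{admissible} if $H_\delta\theta\in\cW_\delta$ for every $\delta>0$.

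\begin{lemma}\label{L:mult}
{\rm(i)} Products of admissible multipliers are admissible, and so is every measurable function $\theta:\Omega\to[0,1]$.

{\rm(ii)} Let $G\in C_c^\infty(\R_+^2)$ be nonnegative and not identically zero. For all large $\ell$ there are positive functions
$$G_\ell(T,s)=\Gamma_\ell\,T^\ell\,\Theta_\ell(T,s),$$
with constants $\Gamma_\ell>0$, such that $G_\ell\to G$ uniformly on $\R_+^2$ and in $C^\infty_{\rm loc}$, and $1_E\Theta_\ell+1_{\Omega\setminus E}$ is admissible for every measurable $E\subset\Omega$.
\end{lemma}

\begin{proof}
{\it Step 1. We prove {\rm(i)}.} Products are admissible because $H_{\delta-\eta}\theta H_\eta\theta'\to H_\delta\theta\theta'$ strongly as $\eta\to0$. Limits in the weak-$*$ topology of $L^\infty$, taken at each $(T,s)$, are admissible because $H_\delta$ is compact.

For bounded $b(x)\ge0$, applying the death rate $b/\eta$ during a time $\eta\to0$ shows that $e^{-Tb(x)}$ is admissible. Hence so are indicator functions, and so are their weak-$*$ limits, which are all the measurable functions with values in $[0,1]$.

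\smallskip
{\it Step 2. Dependence on $s$.} For $u\in L^2$ we have
\begin{equation}\label{grating}
H_{\xi^{-2}}(u\cos\xi x_1)-e^{-s}u\cos\xi x_1\to0\quad\text{in }L^2\text{ as }\xi\to\infty.
\end{equation}
Indeed, for $u\in C_c^\infty(\Omega)$ the function $e^{-s\xi^2t}u\cos\xi x_1$ solves the heat equation up to an error $O(\xi)$, which acts during a time $\xi^{-2}$. The general case follows by density.

Let $\theta_\xi^\pm$ equal $(1\pm\cos\xi x_1)/2$ on $E$ and $1$ elsewhere. By \eqref{grating}, the operators $\theta^\pm_\xi H_{\xi^{-2}}\theta^+_\xi$ converge weakly to multiplication by $1_E(\frac14\pm\frac18e^{-s})+1_{\Omega\setminus E}$. Composition on the left with $H_{\delta-\xi^{-2}}$ gives elements of $\cW_\delta$ and makes the convergence strong. So these two multipliers are admissible. Their values on $E$ are $(1-Z)/2$ and $Z/2$, where
$$Z=Z(s)=\tfrac12-\tfrac14e^{-s}.$$

By taking products, we see that a multiplier is admissible if, on each cell of a finite measurable partition of $\Omega$, it equals $1$ or one of the functions
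\begin{equation}\label{atoms}
2^{-\ell}e^{-bT}Z^j(1-Z)^{\ell-j},\qquad b\ge0,\quad0\le j\le\ell.
\end{equation}
Now cut $E$ into finer and finer stripes and pass to weak-$*$ limits. This shows that $1_E\Theta+1_{\Omega\setminus E}$ is admissible whenever $\Theta$ is a convex combination of the functions \eqref{atoms}, or a pointwise limit of such combinations.

\smallskip
{\it Step 3. We prove {\rm(ii)}.} Write $G(T,s)=f(T,Z(s))$, with $f\ge0$ smooth and compactly supported in $\R_+\times(0,1)$. We combine the classical Bernstein and Post--Widder approximations:
$$
G_\ell(T,s)=\sum_{j=0}^\ell\binom\ell jZ^j(1-Z)^{\ell-j}\,\frac{T^\ell}{(\ell-1)!}\int_0^\infty f\Big(\frac\ell b,\frac j\ell\Big)b^{\ell-1}e^{-bT}\,db.
$$
For large $\ell$ this function is positive, and $G_\ell/T^\ell$ is a constant multiple of an average of the functions \eqref{atoms}.

The factor following the Bernstein weight is the expectation of $f(\ell T/Y,j/\ell)$, where $Y$ has the gamma distribution with shape $\ell$. In the variable $\log T$, this is a convolution with probability measures that concentrate at $0$. Bernstein polynomials converge with all derivatives, uniformly over bounded subsets of $C^\infty[0,1]$. Hence $G_\ell\to G$ uniformly, together with all derivatives in $(\log T,Z)$.
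\end{proof}

The next operator will control the eigenvalue for very small and very large $s$. Fix smooth functions $b_1,b_2\ge0$ on $\overline\Omega$, equal to $1$ near $\partial\Omega$, such that each vanishes on some ball and $b_1+b_2>0$ everywhere. With $\delta=1/10$ and $a>0$, set
$$V_a=H_\delta\,e^{\delta(s\Delta-aTb_2)}H_\delta\,e^{\delta(s\Delta-aTb_1)}H_\delta.$$
This is the solution operator of \eqref{scalar} over $[0,\frac12]$ for a death rate $ab_0(x,t)$ that is piecewise constant in $t$.

\begin{lemma}\label{L:filter}
As $a\to\infty$, $V_a$ converges in norm to a compact family $V$ of contractions, which on $\R_+^2$ sends nonzero nonnegative functions to strictly positive ones. Moreover, for each $\eta>0$ there are $\Lambda>0$ and $0<s_1<s_2$ such that
$$\|V_a\|_\infty\le\eta\quad\text{whenever }aT\ge\Lambda\text{ and }s\notin[s_1,s_2].$$
\end{lemma}

\begin{proof}
The positive operators $e^{\delta(s\Delta-aTb_i)}$ decrease with $a$, so they converge strongly. Their limits are nonzero, since they dominate the Dirichlet heat operator of a ball on which $b_i=0$. The first assertion follows from the compactness and strict positivity of $H_\delta$.

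For the second, it suffices by comparison to take $aT=\Lambda$. For a large $C=C(\Lambda)$, the function $\exp(Cst-\Lambda\int_0^tb_0)$ is a super-solution and satisfies the Neumann condition. Hence $\|V_a\|_\infty\le2e^{-\Lambda\delta\min(b_1+b_2)}$ for small $s$.

Next let $\bar b=\Pi b_1>0$, and solve $\Delta\zeta=b_1-\bar b$ with $\partial_\nu\zeta=0$. For large $s$, the function $e^{-\Lambda\bar bt/2}(1+\Lambda\zeta/s)$ is a super-solution of $\partial_tu=s\Delta u-\Lambda b_1u$. Hence $\|V_a\|_\infty\le2e^{-\Lambda\bar b\delta/2}$ for large $s$. Choose $\Lambda$ first, and then $s_1$ and $s_2$.
\end{proof}

\subsection{Multipliers produced by mutation}
Our schedules will have the matrix
\begin{equation}\label{form}
\A(x,t)=\kappa\M\Big(x,\,t_0+\frac{t-1/2}\sigma\Big)+\diag c(x,t),\qquad0\le t\le\sigma.
\end{equation}
Suppose that $c$ is smooth and $\sigma$-periodic, and let $P$ be the solution operator of \eqref{evol} over $[0,\sigma]$. The change of time $t'=t_0+(t-1/2)/\sigma$ gives
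\begin{equation}\label{units}
-\omega\log r(P)=\sigma\kappa\,\lambda_{c'}\Big(\frac\omega{\sigma\kappa},\frac\rho\kappa\Big),\qquad c'(x,t')=\frac{c(x,t)}\kappa.
\end{equation}

Since $c$ is free, we can prescribe the diagonal of $\A$. We use two kinds of stages; on both, $c_i=0$ for the removed phenotypes.

A \emph{rest} has live set $\{i\}$ and $\A_{ii}=-b$, where $b\ge0$ is smooth. Unless stated otherwise, $b=0$.

For a set $I$ and a constant vector $w\in\R_+^I$, let $\Q_{I,w}$ be the $I\times I$ matrix function with off-diagonal entries $m_{ij}$ and $\Q_{I,w}w=0$. The \emph{step} $(I,w,\tau)$ is a stage of length $\tau/\kappa$ with live set $I$ and live block $\kappa\Q_{I,w}$.

The constant $w$ is a solution during a step. By comparison, the solution operators $U$ of the step satisfy
\begin{equation}\label{stepbound}
\|U\|_\infty\le\max_iw_i/\min_iw_i\qquad\text{for all }T,s,\tau,\kappa,\sigma>0.
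\end{equation}
In the time variable $\kappa t$, the diffusion matrix is $s\D/\kappa$. Therefore, by Duhamel's formula, a step converges strongly as $\kappa\to\infty$ to multiplication by $e^{\tau T\Q_{I,w}}E_I$, with $\M$ frozen at the time of the step.

A \emph{transfer} from $i$ to $j$ is a sequence of steps, the first with live set $\{i\}$ and the last with live set $\{j\}$. We list only the intermediate steps. As $\kappa\to\infty$, a transfer moves the $i$th component to the $j$th and multiplies it by a function of $(x,T)$, which we call its \emph{multiplier}.

A \emph{quick transfer} has the single intermediate step $(\{i,j\},(1,1),\tau')$. Its multiplier is
$$\tau'm_{ji}T\,\Phi\big(\tau'(m_{ij}+m_{ji})T\big),\qquad\Phi(y)=(1-e^{-y})/y.$$
During this step $u_j$ starts from $0$, and $|u_i|$ never exceeds its initial supremum. So for every $\kappa$ the operator of a quick transfer satisfies
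\begin{equation}\label{quickbound}
\|U\|_\infty\le\min\{1,\ \tau'T\max m_{ji}\}.
\end{equation}
Take a cycle through phenotype $1$ whose forward rates are positive on a closed ball $\overline B\subset\Omega$ at the time considered. If $\ell$ is a multiple of its length, then $\ell$ consecutive quick transfers along it return to phenotype $1$ with multiplier
\begin{equation}\label{quick}
p(x)\,T^\ell\,q(x,T).
\end{equation}
Here $p$, the product of the factors $\tau'm_{ji}$, is continuous and positive on $\overline B$. We have $0<q\le1$ for $T>0$. As $\tau'\to0$, $q\to1$ uniformly in $x$ and locally uniformly in $T\in\mathbb C$.

A \emph{slow transfer} has intermediate steps $(I,w^0,\tau),\dots,(I,w^J,\tau)$, where $\tau$ will be large.

\begin{lemma}\label{L:slow}
Fix a time, two phenotypes $i\ne j$ and a compact set $X\subset\overline\Omega$. Assume one of the following.
\begin{itemize}
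\item[{\rm(a)}] $I=\{i,j\}$, $m_{ji}>0$ on $X$, and $(\pi_i,\pi_j):=(m_{ji},m_{ij})$.
\item[{\rm(b)}] $I=\{1,\dots,n\}$, $\M$ is of type {\rm(II)} or {\rm(III)}, and $\pi$ denotes its local weights.
\end{itemize}
Then the multiplier of a slow transfer is bounded uniformly in $\tau>0$, $x\in\overline\Omega$ and $\operatorname{Re}T>0$. As $\tau\to\infty$ it converges, uniformly on $X$, to a positive continuous function $h(x)$ independent of $T$. The vectors $w^0,\dots,w^J$ can be chosen so that $1/h$ is arbitrarily close to $\sqrt{\pi_j/\pi_i}$, uniformly on $X$.
\end{lemma}

\begin{proof}
Put $[u,v]=\sum_{l\in I}\pi_lu_lv_l$, $|u|_\pi=[u,u]^{1/2}$ and $R_wu=w\,[u,w]/|w|_\pi^2$. Write $\Q=\Q_{I,w}$.

In case (b), $\Q$ is self-adjoint for $[\cdot,\cdot]$. By the Perron--Frobenius theorem it is nonpositive, and its kernel is spanned by $w$. In case (a), a direct computation gives $e^{z\Q}=R_w+e^{z\operatorname{tr}\Q}({\rm Id}-R_w)$ wherever $\Q\ne0$. There $\operatorname{tr}\Q<0$, and $R_w$ is bounded because it is a nonnegative matrix fixing $w$. In both cases $e^{\tau T\Q}$ is uniformly bounded and tends to $R_w$ uniformly on $X$.

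Hence $h$ is the $j$th component of $R_{w^J}\cdots R_{w^0}e_i$, namely
$$
h=\frac{\pi_iw^0_i}{|w^0|_\pi}\,\frac{w^J_j}{|w^J|_\pi}\,\prod_{l=1}^J\frac{[w^l,w^{l-1}]}{|w^l|_\pi|w^{l-1}|_\pi}.
$$
Take the $w^l$ equally spaced on the segment from $e_i+\eta\one$ to $e_j+\eta\one$. For fixed $\eta>0$, each factor in the product is $1-O(J^{-2})$ uniformly on $X$. Letting $J\to\infty$ and then $\eta\to0$ gives $1/h\to\sqrt{\pi_j/\pi_i}$.
\end{proof}

\section{\bf Universality of the principal eigenvalue}\label{S5}

Adding a constant to all the $c_i$ shifts the eigenvalue by a constant. We may therefore assume throughout this section that $F<0$. We also assume $K\neq\emptyset$.

\begin{proof}[Proof of Theorem \ref{T:univ} for types {\rm(I)} and {\rm(II)}]
{\it Step 1. The amplifier.} We construct a sequence of stages, called a \emph{round}, that starts and ends in phenotype $1$. Its limit is computed with $\M$ frozen at a time $t_0$, by letting first $\kappa\to\infty$ and then $\tau\to\infty$.

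For type (I), there are a time $t_0$, a ball with $\overline B\subset\Omega$, and a cycle such that
$$\prod_jm_{i_ji_{j-1}}>\prod_jm_{i_{j-1}i_j}\ge0\quad\text{on }\overline B\times\{t_0\}.$$
We label the phenotypes so that $i_0=1$. A round consists of one slow transfer along each edge of the cycle. By Lemma \ref{L:slow}(a), these can be chosen so that the limit of the round is, on $\overline B$, multiplication by a continuous function $h>1$.

For type (II), choose $t_0$ and $j$ such that $\pi_j(\cdot,t_0)$ is not constant. A round consists of a rest in phenotype $1$, a slow transfer to $j$, a rest in $j$, a slow transfer back to $1$, and a rest in $1$. Each rest has length $\tau$. By Lemma \ref{L:slow}(b), the limit is $\Pi h_2\Pi h_1\Pi$, where $h_1$ and $h_2$ can be taken uniformly close to $\pi_j^{-1/2}$ and $\pi_j^{1/2}$. The Cauchy--Schwarz inequality gives $(\Pi\pi_j^{-1/2})(\Pi\pi_j^{1/2})>1$. So the limit can be made equal to $h\Pi$ with a constant $h>1$. By irreducibility, we can also choose a ball $B$ and a cycle through phenotype $1$ with positive forward rates on $\overline B\times\{t_0\}$.

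The vectors $w^l$ used in a round are fixed from now on.

\smallskip
{\it Step 2. The limiting operator.} For a multiplier $q$, set
$$P[q]=H_{1/2}\,1_Bq\,V\quad\text{for type (I)},\qquad P[q]=\Pi\,1_Bq\,\Pi V\quad\text{for type (II)}.$$
If $q>0$, this family is regular by Lemma \ref{L:filter}. In particular $r_0=r(P[1])$ is smooth on $\R_+^2$, and $0<r_0\le1$.

Choose $\chi\in C_c^\infty(\R_+^2)$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Apply Lemma \ref{L:mult}(ii) to $G=\chi e^{-TF}/r_0$. Since $e^{-TF}\ge1$ and $\inf(e^{\ep T/2}-\chi)>0$, for large $\ell$ we have
$$
G_\ell r_0\le\chi e^{-TF}+\sup|G_\ell-G|\le e^{-T(F-\ep/2)}\quad\text{on }\R_+^2.
$$
Also $-\omega\log(G_\ell r_0)\to F$ in $C^k(K)$.

Fix a large $\ell$ divisible by the length of the cycle, and then a small $\tau'$. With $p$ and $q$ as in \eqref{quick}, put $P_*=G_\ell P[q]$ and $\lambda_*=-\omega\log r(P_*)$. Lemma \ref{L:spec} applies as $\tau'\to0$, and $q\le1$ implies $r(P[q])\le r_0$. We may therefore assume that
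\begin{equation}\label{ideal}
\|\lambda_*-F\|_{C^k(K)}<\ep/2,\qquad\lambda_*\ge F-\ep/2\quad\text{on }\R_+^2.
\end{equation}
Finally, fix $n_0$ so large that
$$\theta(x):=\frac{\Gamma_\ell}{p(x)h(x)^{n_0}}\le1\quad\text{on }B,$$
and set $\theta=0$ outside $B$. This is where the amplifier is used. By Lemma \ref{L:mult}, $\theta\Theta_\ell$ is admissible.

\smallskip
{\it Step 3. The schedule.} We use \eqref{form}, with $\sigma=1$ for type (I) and $\sigma$ large for type (II). The schedule consists of the following parts, in order:
\begin{itemize}
\item[(1)] five rests in phenotype $1$ that fill $[0,\frac12]$ and realize $V_a$;
\item[(2)] $n_0$ rounds of the amplifier;
\item[(3)] the $\ell$ quick transfers;
\item[(4)] a rest in phenotype $1$ of length $\frac12$, with a smooth death rate $b\ge0$;
\item[(5)] for type (II) only, a rest in phenotype $1$ until time $\sigma$.
\end{itemize}
The last rest is cut off at time $\sigma$. For type (I) this shortens it by $O(1/\kappa)$.

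We take limits in the following order. First let $\kappa\to\infty$. For type (II), let $\sigma\to\infty$ next; this freezes $\M$ at $t_0$ in all transfers and turns part (5) into $\Pi$. Then let $b$ run through a sequence for which the operator of part (4) tends strongly to $H_{1/2}\theta\Theta_\ell$. Finally let $\tau\to\infty$ and $a\to\infty$.

The rightmost factor $V_a$ is compact and converges in norm, so each of these is a norm limit. On $B$ the multipliers combine to
$$\theta\Theta_\ell\cdot pT^\ell q\cdot h^{n_0}=G_\ell\,q,$$
and outside $B$ they give $0$. Thus the iterated limit of $P^\infty$ is $P_*$.

\smallskip
{\it Step 4. The estimate outside a compact set.} Rests are contractions on $L^\infty$. By \eqref{stepbound} and \eqref{quickbound},
$$\|P^\infty\|_\infty\le C_*\min\{1,T\}\,\|V_a\|_\infty\quad\text{on }\R_+^2,$$
where $C_*\ge1$ is independent of $\kappa$, $\sigma$, $b$, $\tau$ and $a$. Put $T_1=1/(2C_*)$, and choose $T_2>T_1$ with $e^{\ep T_2}\ge2C_*$. Apply Lemma \ref{L:filter} with $\eta=1/(2C_*)$, and restrict to $a\ge\Lambda/T_1$. Then all our schedules satisfy
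$$\|P^\infty\|_\infty\le\tfrac12e^{\ep T}\quad\text{for }(T,s)\notin K':=[T_1,T_2]\times[s_1,s_2].$$
Each of them also satisfies the additional hypotheses of Lemma \ref{L:zeno}. Hence, for $L$ large depending on the schedule,
\begin{equation}\label{outside}
\|P^L\|_\infty\le e^{\ep T}\quad\text{outside }K'.
\end{equation}

\smallskip
{\it Step 5. Conclusion.} The operator $P^L$ comes from a matrix of the form \eqref{form} in which $c$ is smooth on each closed stage. Replace $c$ by $\zeta c-(1-\zeta)\|c\|_{L^\infty}\one$, where $\zeta(t)\in[0,1]$ is smooth, vanishes near the ends of the stages, and tends to $1$ almost everywhere. The new rates extend smoothly and $\sigma$-periodically, and their solution operators tend to $P^L$ in norm. They are no larger than $c$, so \eqref{outside} is preserved by comparison.

A diagonal sequence now gives smooth periodic rates whose solution operators $P$ tend to $P_*$ in norm and satisfy $\|P\|_\infty\le e^{\ep T}$ outside $K'$. Put $\tilde\lambda=-\omega\log r(P)$. By Lemma \ref{L:spec}, we eventually have $\|\tilde\lambda-\lambda_*\|_{C^k(K\cup K')}<\ep/2$. With \eqref{ideal}, this gives \eqref{approx}, and also \eqref{global} on $K'$.

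The principal eigenfunction is bounded, so $r(P)\le\|P\|_\infty$. Thus $\tilde\lambda\ge-\ep>F-\ep$ outside $K'$. By \eqref{units}, $\tilde\lambda$ has the required form, with $\gamma=1/\alpha=\sigma\kappa$ and $\beta=1/\kappa$. For type (I) we have $\sigma=1$, which gives the last assertion.
\end{proof}

For type (III) the gain per period is bounded. We compensate by acting on a small fraction of the population only.

\begin{proof}[Proof of Theorem \ref{T:univ} for type {\rm(III)}]
Take $\sigma=1$ and $t_0=1/2$ in \eqref{form}. Choose $j$ and $0<t_1<t_2<t_3<1$ with
$$g:=\sqrt{\pi_j(t_2)/\pi_j(t_1)}>1.$$
Choose a ball $B$ and a cycle through phenotype $1$ with positive forward rates on $\overline B\times\{t_3\}$. Apply Lemma \ref{L:mult}(ii) to $G=-\chi TF$, with $\chi$ as before. Fix a large $\ell$ divisible by the length of the cycle, and then a small $\tau'$, so that
\begin{equation}\label{linear}
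\Big\|-\frac{\omega G_\ell}{|B|}\int_Bq\,dx-F\Big\|_{C^k(K)}<\ep.
\end{equation}
Put $\gamma_0=\min_{\overline B}p/\Gamma_\ell$. Let $E\subset B$ be measurable, and let $\eta\in(0,1)$ be so small that $e^{\eta|B|/|\Omega|}\le g$.

\smallskip
{\it Step 1. The schedule.} Before time $t_3$, we use rests separated by a slow transfer from $1$ to $j$ at $t_1$ and one from $j$ to $1$ at $t_2$. Let $\kappa\to\infty$, let $\tau\to\infty$, and then refine the vectors $w^l$. By Lemma \ref{L:slow}(b), this part converges to $gH_\delta$, where $\delta=t_3+(d_j-1)(t_2-t_1)>0$. Its rightmost factor is the compact operator $H_{t_1}$.

At time $t_3$ we perform the $\ell$ quick transfers on $E$ only. To do so, we use one stage, of the same total length, in which all phenotypes are live. For $x\in E$ we use the rates of the quick transfers, with an additional death rate $\kappa L'$ for the phenotypes that the current step would remove. For $x\notin E$ we take $\A_{11}=0$ and give all other phenotypes the death rate $\kappa L'$.

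As $\kappa\to\infty$, this stage converges strongly to multiplication by the solution matrix of an ordinary differential system. Now let $L'\to\infty$ and apply Lemma \ref{L:zeno} at each $x$. The multiplier of phenotype $1$ tends boundedly to $1_EpT^\ell q+1_{\Omega\setminus E}$.

The final stage is a rest in phenotype $1$. By Lemma \ref{L:mult}, its operator can be made to converge strongly to
$$H_{1-t_3}\,g^{-1}e^{\eta|B|/|\Omega|}\Big(1_E\frac{\gamma_0\Gamma_\ell}p\Theta_\ell+1_{\Omega\setminus E}\Big).$$
Multiply the three parts, and let $1_E\to\eta1_B$ weakly-$*$. The multiplier stands between two compact operators, so the product converges in norm to the regular family
$$P_\eta=e^{\eta|B|/|\Omega|}\,H_{1-t_3}\big(1+\eta1_B(\gamma_0G_\ell q-1)\big)H_\delta.$$
By Lemma \ref{L:zeno} and smoothing, $P_\eta$ is a norm limit of solution operators for \eqref{form} with smooth periodic rates.

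\smallskip
{\it Step 2. Expansion in $\eta$.} At $\eta=0$, $P_\eta$ is a heat operator. Its dominant eigenvalue is $1$, with constant left and right eigenfunctions. This eigenvalue continues analytically in $(\eta,T,s)$, and first-order perturbation gives
$$\frac1\eta\log r(P_\eta)\to\frac{\gamma_0G_\ell}{|\Omega|}\int_Bq\,dx\quad\text{in }C^k(K)\text{ as }\eta\to0.$$
Fix a small $\eta$ and put $\gamma_1=|\Omega|/(\eta\gamma_0|B|)$. By \eqref{linear}, $-\gamma_1\omega\log r(P_\eta)$ is at distance less than $\ep$ from $F$ in $C^k(K)$. Lemma \ref{L:spec} and \eqref{units} now give \eqref{approx}, with $\alpha=\beta=1/\kappa$ and $\gamma=\gamma_1\kappa$.
\end{proof}

In a patch model Lemma \ref{L:mult} is unavailable, and the dependence on $T$ must come from the transfers.

\begin{proof}[Proof of Theorem \ref{T:patch}]
Take $t_0$ and the cycle as for type (I) above. Let $1\to j$ be its first edge, and put $I=\{1,j\}$, $m_+=m_{j1}(t_0)>0$ and $m_-=m_{1j}(t_0)$. We use three kinds of transfers along this edge, each followed by slow transfers along the remaining edges. Their multipliers, after $\tau\to\infty$, follow from the formula for $e^{z\Q}$ in the proof of Lemma \ref{L:slow}.
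\begin{itemize}
\item[(1)] The step $(I,(1,y),\tau)$ gives $m_+y/(m_++m_-y^2)$, which takes all small positive values. Together with rounds of the amplifier, this produces every positive constant.
\item[(2)] The same step followed by $(I,(1,1),l/(m_++m_-))$ gives a positive constant times $1+\xi e^{-lT}$. Here $\xi=m_+(y-1)/(m_++m_-y)$ covers a neighborhood of $0$ as $y$ varies.
\item[(3)] The quick transfer with $\tau'=1/(m_++m_-)$ gives a positive constant times $1-e^{-T}$.
\end{itemize}
Fill the remainder of the period with rests. For any real $\xi_0,\dots,\xi_J$ and every large integer $\ell$, we obtain the limiting operator
$$P_*(T)=(1-e^{-T})\,e^{\xi_0}\prod_{l=1}^J\Big(1+\frac{\xi_l}\ell e^{-lT}\Big)^\ell.$$

Let $\chi\in C_c^\infty(\R_+)$ take values in $[0,1]$ and equal $1$ near $K$. The function $\chi\cdot(-TF-\log(1-e^{-T}))$ is a smooth function of $e^{-T}\in[0,1]$. Approximate it in $C^k[0,1]$ by a polynomial $\sum_l\xi_le^{-lT}$, and take $\ell$ large. Then
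$$\log P_*=-\chi TF+(1-\chi)\log(1-e^{-T})+\mathcal E,$$
where $\mathcal E$ is arbitrarily small, both uniformly on $\R_+$ and in $C^k(K)$. Since $F<0$ and
$$\inf_{T>0}\big[\ep T/2-(1-\chi)\log(1-e^{-T})\big]>0,$$
the function $\lambda_*=-\omega\log P_*$ satisfies the one-variable form of \eqref{ideal}.

By \eqref{stepbound} and \eqref{quickbound}, the schedules obey $\|P^\infty\|_\infty\le C_*\min\{1,T\}$ uniformly in $\tau$ and $\kappa$. Steps 4 and 5 of the proof for type (I), with $K'=[T_1,T_2]$, finish the argument.
\end{proof}

\section{\bf Level sets of the principal eigenvalue}\label{S6}

\begin{proof}[Proof of Corollary \ref{C:level}]
Let $K\subset\R_+^2$ be a compact neighborhood of $\overline\cO$. Choose a smooth $F$ that is negative in $\cO$, positive outside $\overline\cO$, equal to $1$ outside $K$, and has nonzero gradient on $\partial\cO$. Let $\zeta$ be a smooth cutoff, equal to $1$ near $\partial\cO$ and supported in the part of the interior of $K$ where $\nabla F\ne0$.

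Apply Theorem \ref{T:univ} with $k+1$ in place of $k$ and a small $\ep<1$. For $0\le\vartheta\le1$ set
$$F_\vartheta=F+\vartheta(\tilde\lambda-F),\qquad Y_\vartheta=-\zeta\,(\tilde\lambda-F)\frac{\nabla F_\vartheta}{|\nabla F_\vartheta|^2}.$$
The flow $\Psi_\vartheta$ of $Y_\vartheta$ preserves $K$, and it tends to the identity in $C^k$ as $\ep\to0$.

For small $\ep$, trajectories starting in a fixed small neighborhood of $\partial\cO$ stay in $\{\zeta=1\}$, and $F_\vartheta\circ\Psi_\vartheta=F$ along them. On the rest of $K$, $|F|$ is bounded away from zero, so $F_\vartheta\circ\Psi_\vartheta$ has the sign of $F$. With $\Psi=\Psi_1$, the two identities therefore hold inside $K$.

For types (I) and (II), \eqref{global} gives $\tilde\lambda>1-\ep>0$ outside $K$. So the identities hold on all of $\R_+^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} X. Bai and X. He, \emph{Asymptotic behavior of the principal eigenvalue for cooperative periodic-parabolic systems and applications}, J. Differential Equations 269 (2020), 9868--9903.

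\bibitem{BLSS} M. Bena\"im, C. Lobry, T. Sari and \'E. Strickler, \emph{When can a population spreading across sink habitats persist?}, J. Math. Biol. 88 (2024); arXiv:2311.04706.

\bibitem{HMP} V. Hutson, K. Mischaikow and P. Pol\'a\v cik, \emph{The evolution of dispersal rates in a heterogeneous time-periodic environment}, J. Math. Biol. 43 (2001), 501--533.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Katriel} G. Katriel, \emph{Dispersal-induced growth in a time-periodic environment}, J. Math. Biol. 85 (2022); arXiv:2104.01589.

\bibitem{Kelly} F. P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley, 1979.

\bibitem{Liu} S. Liu, \emph{On principal eigenvalues of linear time-periodic parabolic systems: symmetric mutation case}, arXiv:2501.08630.

\bibitem{LL} S. Liu and Y. Lou, \emph{Classifying the level set of principal eigenvalue for time-periodic parabolic operators and applications}, J. Funct. Anal. 282 (2022), 109338.

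\bibitem{LLPZ} S. Liu, Y. Lou, R. Peng and M. Zhou, \emph{Monotonicity of the principal eigenvalue for a linear time-periodic parabolic operator}, Proc. Amer. Math. Soc. 147 (2019), 5291--5302.

\bibitem{LLS} S. Liu, Y. Lou and P. Song, \emph{A new monotonicity for principal eigenvalues with applications to time-periodic patch models}, SIAM J. Appl. Math. 82 (2022), 576--601.

\bibitem{MS} B. Misra and E. C. G. Sudarshan, \emph{The Zeno's paradox in quantum theory}, J. Math. Phys. 18 (1977), 756--763.

\bibitem{MSS} P. Monmarch\'e, S. J. Schreiber and \'E. Strickler, \emph{Impacts of tempo and mode of environmental fluctuations on population growth: slow- and fast-limit approximations of Lyapunov exponents for periodic and random environments}, arXiv:2408.11179.

\bibitem{SN} N. A. Sinitsyn and I. Nemenman, \emph{The Berry phase and the pump flux in stochastic chemical kinetics}, Europhys. Lett. 77 (2007), 58001.

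\end{thebibliography}

\end{document}
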